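\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The moment recursion for the elliptic GinOE]{A short proof of the Harer-Zagier type recursion for the elliptic GinOE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun proved that the even moments of the real eigenvalues of the elliptic real Ginibre ensemble satisfy an $11$-term recurrence, and that their generating function satisfies a seventh-order differential equation. We give a short proof of both results, with the same coefficients and for every $\tau\in[0,1]$. The product rule turns the Forrester-Nagao density into five first-order equations. After a quadratic change of variable, the operators involved factorise and the elimination can be done by hand. The same equations also yield a $7$-term recurrence.
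\end{abstract}

\maketitle

\section{Introduction and main results}

The spectral moments of the Gaussian ensembles obey linear recurrences whose length does not depend on the matrix size $N$. The first example was found by Harer and Zagier \cite{HZ86}: for the Gaussian Unitary Ensemble (GUE), the moments $M_{2p}^{\rm GUE}=\mathbb{E}\Tr X^{2p}$ satisfy
\[
(p+1)M_{2p}^{\rm GUE}=(4p-2)N\,M_{2p-2}^{\rm GUE}+(p-1)(2p-1)(2p-3)M_{2p-4}^{\rm GUE}.
\]
Haagerup and Thorbj{\o}rnsen \cite{HT03} deduced this from a formula for the moment generating function (MGF). Ledoux \cite{Le09} obtained a $5$-term analogue for the Gaussian Orthogonal Ensemble (GOE), using Gaussian integration by parts to find a differential equation for the MGF.

Byun \cite{By24} extended Ledoux's formula to asymmetric matrices. Let $X_0$ be an $N\times N$ matrix with independent standard real Gaussian entries. The elliptic real Ginibre ensemble (elliptic GinOE) is
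\[
X_\tau:=\frac{\sqrt{1+\tau}}{2}\,(X_0+X_0^T)+\frac{\sqrt{1-\tau}}{2}\,(X_0-X_0^T),\qquad \tau\in[0,1].
\]
It is the real Ginibre ensemble at $\tau=0$ and the GOE at $\tau=1$. With sums taken over the \emph{real} eigenvalues $\lambda$ of $X_\tau$, put
\[
M_p:=\mathbb{E}\sum_{\lambda}\lambda^p,\qquad M(t):=\mathbb{E}\sum_{\lambda}e^{t\lambda}.
\]
Throughout, $N\ge2$ is even, $\tau\in[0,1]$, and we abbreviate
\begin{gather*}
n:=N-1,\qquad s:=1+\tau,\qquad \ve:=1-\tau,\qquad \mu:=1+2\tau,\qquad \nu:=2Ns\ve,\\
\gamma:=1+6\tau+\nu,\qquad \delta:=4+17\tau+6\tau^2+\nu.
\end{gather*}

Let $A_k(t)=\sum_m\mathfrak{a}_{k,m}t^m$, $0\le k\le7$, be the polynomials of \cite{By24}, whose definition is recalled in \eqref{AB def}. For $1\le l\le10$, set
\begin{equation}\label{frak A}
\mathfrak{A}_l(p;\tau):=\frac{\sum_{k=0}^{\min\{10-l,7\}}(2p-k-2l+1)_{k+2l-3}\;\mathfrak{a}_{k,k+2l-3}}{256\,\gamma\,\delta^2\,(p-4)(p-3)(p-2)}.
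\end{equation}
Here $(x)_m=x(x+1)\cdots(x+m-1)$, and the term with $k+2l-3<0$ is omitted. The following is the main theorem of \cite{By24}.

\begin{thm}[\textbf{The $11$-term recursion}]\label{Thm_rec}
For all $\tau\in[0,1]$, all even $N\ge2$ and all integers $p\ge10$,
\begin{equation}\label{recursion}
2(2p+1)(1-\tau)^6M_{2p}=\sum_{l=1}^{10}\mathfrak{A}_l(p;\tau)\,M_{2p-2l}.
\end{equation}
\end{thm}

It is obtained by taking Taylor coefficients in the next result, which is also from \cite{By24}.

\begin{thm}[\textbf{The seventh-order equation}]\label{Thm_ODE}
For all $\tau\in[0,1]$ and all even $N\ge2$,
\begin{equation}\label{ODE}
\sum_{k=0}^7A_k(t)\,M^{(k)}(t)=0.
\end{equation}
\end{thm}

Our aim is a short proof of these two theorems. The only result that we quote is the formula of Forrester and Nagao \cite{FN08} for the density of real eigenvalues, which is also the starting point of \cite{By24}.

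The proof in \cite{By24} splits $M=u+v$ according to the two terms of the density. It derives a third-order equation for $u$ from one for an auxiliary integral. It then links $u$ to a third-order expression $V=LM$ by repeated Gaussian integration by parts. Finally, it recovers $u$ from $V,V',V''$ by solving a $3\times3$ linear system with rational coefficients, a long computation whose details are omitted there. For $\tau=0$, Byun and Forrester \cite{BF24} later gave a direct proof of the recursion, which then has three terms. We know of no other proof for general $\tau$.

We keep Byun's functions $u,v,V$ and his plan of expressing each of $u$ and $V$ through the other. The three steps above are replaced by two observations.
\begin{itemize}
\item The functions $u$ and $v$ belong to a closed system of five first-order equations, each of which is one application of the product rule.
\smallskip
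\item In the variable $y=(1+\tau)t^2/4$, three of these equations have constant coefficients and the other two are linear in $y$. As a result, $V/t$ is obtained from $u$ by applying two first-order operators with constant coefficients. Inverting this relation takes one division of a quadratic polynomial by a linear one.
\end{itemize}
This also explains where the constants $\gamma$ and $\delta$ in \eqref{frak A} come from, and it leads to a recurrence with $7$ terms instead of $11$ (Proposition~\ref{Prop_seven}).

Several of the tools have precedents. Closing a finite family of functions under differentiation is the method used for spectral densities in \cite{WF14,RF21,BF24}. For the GUE, the variable $t^2$ appears in the formula of \cite{HT03}; it corresponds to dividing the moments by $(2p-1)!!$, as in \cite{HZ86}. The identity \eqref{telescope} below, which we reprove, is known from \cite{LR16,BKLL23}.

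\subsection*{Plan of the paper}
Section~\ref{Sec_poly} defines the $A_k$ and rewrites their building blocks in the variable $y$. Section~\ref{Sec_proof} states the first-order system and two of its consequences, and deduces the theorems. Section~\ref{Sec_deriv} proves the system and these consequences. Appendix~\ref{App}, which is not needed for the theorems, contains the $7$-term recurrence.

\section{Polynomial coefficients}\label{Sec_poly}

We write $D=d/dt$ and $\theta=tD$. Products of operators are compositions, and a function inside such a product acts by multiplication.

\subsection{The polynomials $A_k$ and $B_k$}
Let
\begin{align*}
a&:=-2\tau^2s^3\mu\,t^6+2\tau s^2(2+16\tau-5\tau\nu)\,t^4\\
&\qquad+4s\ve\big(2-6\tau-60\tau^2+(3+4\tau+4\tau^2)\nu+\nu^2\big)t^2+32\ve^2\gamma,\\
b&:=-2\tau s^2\mu(1-3\tau)\,t^5+4s\ve\big((1-2\tau)(1+7\tau)+\ve^2\nu\big)t^3-32\ve^2\gamma\,t,\\
c&:=4\tau s\ve\mu\,t^4-8\ve^2\gamma\,t^2,\\
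d&:=\tau s(2+\tau)\mu\,t^5-2\ve\delta\,t^3.
\end{align*}
Note that $d$ is a nonzero polynomial for every $\tau\in[0,1]$. Define the operators
\begin{align*}
S&:=cD^2+bD+a,\\
T&:=4\ve D^2+\omega D+3\tau^2s^2t^2,\qquad \omega:=2\tau s(4-\tau)t-4\ve/t,\\
L&:=\tfrac12\big[\ve D^3-s(1-3\tau+\tau^2)\,tD^2-s\ve(2\tau st^2+sn+2-\tau)D\\
&\qquad\quad-\tau s^2(\tau st^2+sn+3-2\tau)\,t\big].
\end{align*}
Then $B_k$ and $A_k$ are given by
\begin{equation}\label{AB def}
\mathcal{B}=\sum_{k=0}^4B_kD^k:=t^{-4}d^3\big(T\,d^{-1}S-4N\tau^2s^5t\big),\qquad \sum_{k=0}^7A_kD^k:=\mathcal{B}L.
\end{equation}
The denominator $d$ cancels, since by the Leibniz rule
\begin{equation}\label{Leibniz}
d^3\,T\,d^{-1}=d^2\,T-dd'(8\ve D+\omega)-4\ve\,dd''+8\ve\,(d')^2.
\end{equation}

\begin{rem}
The tables in \cite[Section 2]{By24} are \eqref{AB def} written out with the help of \eqref{Leibniz}. The entries $\beta_{k,0},\dots,\beta_{k,3}$ there are the coefficients of $D^k$ in
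\[
TS-4N\tau^2s^5t\,d,\qquad -(8\ve D+\omega)S,\qquad -4\ve S,\qquad 8\ve S,
\]
and $\alpha_{k,j}$ is the coefficient of $D^k$ in $D^jL$. (In the arXiv version, $\alpha_{3,1}$ and $\alpha_{3,0}$ are misprinted with extra factors $B_1$ and $B_0$.)
\end{rem}

\subsection{The quadratic variable}
For $t>0$, put $y:=st^2/4$ and $\pa:=d/dy$, so that
\begin{equation}\label{change}
D=\frac{st}{2}\,\pa,\qquad D\,\frac t2=y\pa+\frac12,\qquad \theta=2y\pa.
\end{equation}
We use the same letter for a function of $t$ and for the corresponding function of $y$. The following operators and scalars will arise in Section~\ref{Sec_deriv}:
\begin{gather*}
E:=\ve\pa+2\tau,\qquad F:=\ve\pa+3\tau,\\
J:=y(\pa+2\tau)+\tfrac12,\qquad K:=yE+\tfrac{\ve}{2},\qquad H:=J(\pa-2)-sn,\\
\Lambda_1:=2y(\ve\pa-1)+5\ve,\qquad \Lambda_2:=2y(\pa-1)E+7\ve\pa+9\tau-3-\nu,\\
r:=2\tau\mu y-\ve\gamma,\qquad h:=s\nu-2\mu.
\end{gather*}
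The next lemma serves only to match our equations with the coefficients of \cite{By24}.

\begin{lem}[\textbf{Factorised form of the coefficients}]\label{Lem_factor}
We have
\begin{align*}
L&=\tfrac14s^2t\,EH, & T&=s^2t^2(\pa+\tau)F,\\
d&=2t^3\big(\ve h+(2+\tau)r\big), & S&=4st^3(\tau h\Lambda_1+r\Lambda_2)\,t^{-1}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{change}, $\frac{st}{2}E=\ve D+\tau st$ and $sH=(D+\tau st)(D-st)-s^2n$. Hence
\[
\tfrac12s^2t\,EH=(\ve D+\tau st)\big(D^2-s\ve tD-s(\tau st^2+sn+1)\big)=2L.
\]
The formula for $T$ follows from $s^2t^2\pa^2=4D^2-4t^{-1}D$ and
\begin{equation}\label{quadratic}
(\pa+\tau)F=\ve\pa^2+\tau(4-\tau)\pa+3\tau^2.
\end{equation}
The formula for $d$ is the identity $\delta=(2+\tau)\gamma-h$.

For $S$, use $t\theta t^{-1}=\theta-1$, $4y^2\pa^2=\theta(\theta-2)$ and $(\pa-1)E=\ve\pa^2-(1-3\tau)\pa-2\tau$ to get
\begin{align*}
t\Lambda_1t^{-1}&=\ve(tD+4)-2y,\\
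2y\,t\Lambda_2t^{-1}&=\ve(t^2D^2+4tD-4)-2(1-3\tau)y\,tD-2y(2-6\tau+\nu+4\tau y).
\end{align*}
The operator $4st^3(\tau h\Lambda_1+r\Lambda_2)t^{-1}$ is $16\tau hy$ times the first line plus $8r$ times the second. Its coefficients are therefore
\begin{align*}
t^2D^2:&\quad 16\tau\ve\mu\,y-8\ve^2\gamma,\\
tD:&\quad -32\tau\mu(1-3\tau)y^2+16\ve\big[4\tau\mu+(1-3\tau)\gamma+\tau h\big]y-32\ve^2\gamma,\\
1:&\quad -128\tau^2\mu\,y^3+32\tau\big[2\ve\gamma-\mu(2-6\tau+\nu)-h\big]y^2\\
&\qquad+16\ve\big[\gamma(2-6\tau+\nu)+4\tau(h-\mu)\big]y+32\ve^2\gamma.
\end{align*}
The three square brackets equal, in order,
\begin{gather*}
(1-2\tau)(1+7\tau)+\ve^2\nu,\qquad 2+16\tau-5\tau\nu,\\
2-6\tau-60\tau^2+(3+4\tau+4\tau^2)\nu+\nu^2.
\end{gather*}
With $y=st^2/4$, the three coefficients are thus $c/t^2$, $b/t$ and $a$.
\end{proof}

\section{Proof of main results}\label{Sec_proof}

Let $C_k$ be the monic Hermite polynomials defined by $\sum_kC_k(x)z^k/k!=e^{xz-\tau z^2/2}$, and put
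\[
f_k(x):=C_k(x)\,e^{-x^2/(2s)},\qquad f:=f_n,\qquad g:=f_{n-1},\qquad G(x):=\int_0^xg(x')\,dx'.
\]
For even $N$, Forrester and Nagao \cite[Eq.~(6.11)]{FN08} showed that the mean density of real eigenvalues of $X_\tau$ is
\begin{equation}\label{density}
R_N(x)=\frac{1}{\sqrt{2\pi}}\sum_{k=0}^{n-1}\frac{f_k(x)^2}{k!}+\kappa\,f(x)G(x),\qquad \kappa:=\frac{1}{\sqrt{2\pi}\,s\,(n-1)!}.
\end{equation}
At the endpoints, this is the formula of \cite[Corollary 4.3]{EKS94} for $\tau=0$ and the classical GOE density \cite[Section 6.4]{Fo10} for $\tau=1$. Since $G$ is bounded, $R_N$ has Gaussian decay. Hence $M(t)=\int_\R e^{tx}R_N(x)\,dx=\sum_jM_jt^j/j!$ is entire.

Write $\widehat{\phi}(t):=\kappa\int_\R e^{tx}\phi(x)\,dx$, and define for $t>0$
\[
u:=\frac2t\,\widehat{fg},\qquad v:=\widehat{fG},\qquad w:=\frac2t\,\widehat{gG},\qquad \rho:=\widehat{f^2},\qquad \sigma:=\widehat{g^2}.
\]
The following two propositions are proved in Section~\ref{Sec_deriv}.

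\begin{prop}[\textbf{First-order system}]\label{Prop_system}
We have $M=u+v$ and
\begin{gather}
(\pa-2)v=nw+u,\qquad Jw=s(v-\tau\sigma),\label{sys v}\\
(\pa-1)\rho=nu,\qquad (\pa+\tau)\sigma=u,\qquad Ku=s(\rho-\tau n\sigma).\label{sys u}
\end{gather}
\end{prop}

\begin{prop}[\textbf{Elimination}]\label{Prop_elim}
The function $W:=(\pa+\tau)Fu$ satisfies
\begin{align}
EHM&=-W,\label{elim 1}\\
(\tau h\Lambda_1+r\Lambda_2)W&=2N\tau^2s^2\big(\ve h+(2+\tau)r\big)u.\label{elim 2}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm_ODE}]
Let $V:=LM$. Lemma~\ref{Lem_factor} and \eqref{elim 1} give $V=-\frac14s^2t\,W$. By the same lemma, the definition of $W$ and \eqref{elim 2} then read
\[
Tu=-4tV,\qquad SV=-N\tau^2s^5\,d\,u.
\]
Thus $T\,d^{-1}SV=4N\tau^2s^5t\,V$ at every $t>0$ with $d(t)\ne0$. By \eqref{AB def}, this is \eqref{ODE} at such points, and hence everywhere by analyticity.
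\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_rec}]
Say that $t^mD^k$ has \emph{weight} $m-k$ and \emph{degree} $m+k$. Under composition, weights add and degrees are subadditive. From the definitions and \eqref{Leibniz}, we read off the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{operator}&\text{weights}&\text{degree}&\text{part of the first listed weight}\\ \hline
t^{-4}d^3\,T\,d^{-1}&0,2,\dots,8&\le8&16\ve^3\delta^2(\theta-3)(\theta-5)\\
S&0,2,4,6&\le6&-8\ve^2\gamma(\theta-1)(\theta+4)\\
L&-3,-1,1,3&\le3&\frac{\ve}{2}D^3
\end{array}
\]
The top right entry is $(2\ve\delta)^2t^5\cdot4\ve t^{-2}\theta(\theta-2)\cdot t^{-3}$, which comes from the lowest terms of $d$ and $T$. The remaining term of $\mathcal B$ is a multiple of $t^{-3}d^3$, with weights $6,8,10,12$ and degree at most $12$.

So $\mathcal{B}$ has weights $0,2,\dots,14$, and in particular the $B_k$ and $A_k$ are polynomials. Moreover, $\mathcal{B}L$ has weights $2l-3$ with $0\le l\le10$, and degree at most $17$. Its monomials are therefore $t^{k+2l-3}D^k$ with $k\le\min\{10-l,7\}$, and those with $l=0$ add up to
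\[
-64\,\ve^6\gamma\delta^2\,(\theta-5)(\theta-3)(\theta-1)(\theta+4)\,D^3.
\]
The coefficient of $t^j/j!$ in $t^mD^kM$ is $(j-m+1)_m\,M_{j-m+k}$, and $\theta$ multiplies such a coefficient by $j$. Taking $j=2p-3$ in \eqref{ODE}, we obtain
\begin{multline*}
512\,\ve^6\gamma\delta^2(p-4)(p-3)(p-2)(2p+1)\,M_{2p}\\
=\sum_{l=1}^{10}\ \sum_{k=0}^{\min\{10-l,7\}}(2p-k-2l+1)_{k+2l-3}\;\mathfrak{a}_{k,k+2l-3}\,M_{2p-2l}.
\end{multline*}
Since $\gamma,\delta>0$, this is \eqref{recursion}.
\end{proof}

\section{Derivation of the differential equations}\label{Sec_deriv}

\subsection{Proof of Proposition~\ref{Prop_system}}
The generating function gives $C_k'=kC_{k-1}$ and $xC_k=C_{k+1}+\tau kC_{k-1}$. Hence
\begin{equation}\label{ladder}
xf_k=f_{k+1}+\tau kf_{k-1},\qquad sf_k'=kf_{k-1}-f_{k+1}.
\end{equation}
By the second relation, the derivative of the sum in \eqref{density} telescopes:
\begin{equation}\label{telescope}
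\frac{d}{dx}\,\frac{1}{\sqrt{2\pi}}\sum_{k=0}^{n-1}\frac{f_k^2}{k!}=-2\kappa\,fg.
\end{equation}
The transform $\phi\mapsto\widehat\phi$ turns $x$ into $D$ and $\pa_x=d/dx$ into $-t$. Thus \eqref{density} and \eqref{telescope} give $M=u+v$.

Next, \eqref{ladder} gives $xf+sf'=sng$ and $xg-\tau sg'=sf$. Together with $G'=g$, the product rule yields
\begin{align*}
(x+s\pa_x)(fG)&=s(n\,gG+fg), & (x-\tau s\pa_x)(gG)&=s(fG-\tau g^2),\\
(2x+s\pa_x)(f^2)&=2sn\,fg, & (2x-\tau s\pa_x)(g^2)&=2s\,fg,\\
(\ve x-\tau s\pa_x)(fg)&=s(f^2-\tau ng^2).
\end{align*}
All five products have Gaussian decay, so we may transform these identities:
\begin{align*}
(D-st)v&=\tfrac{st}{2}(nw+u), & (D+\tau st)\tfrac t2\,w&=s(v-\tau\sigma),\\
(2D-st)\rho&=st\,nu, & (2D+\tau st)\sigma&=st\,u,\\
(\ve D+\tau st)\tfrac t2\,u&=s(\rho-\tau n\sigma).
\end{align*}
By \eqref{change}, these are \eqref{sys v} and \eqref{sys u}. \qed

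\subsection{Proof of Proposition~\ref{Prop_elim}}
We use the rule $q(\pa)\,y=y\,q(\pa)+q'(\pa)$ for polynomials $q$. Applying $\pa-1$ to the last equation of \eqref{sys u} and inserting the other two, we get
\begin{equation}\label{key}
(\pa-1)Ku=sn\big(u-\tau(\pa-1)\sigma\big)=sn\,E\sigma.
\end{equation}
Both identities follow from this equation.

\smallskip
\emph{Proof of \eqref{elim 1}.}
The first equation of \eqref{sys v} gives $(\pa-2)M=nw+(\pa-1)u$, and the second then gives
\begin{equation}\label{HM}
HM=J(\pa-1)u-sn(u+\tau\sigma).
\end{equation}
Since $u+\tau\sigma=(\pa+2\tau)\sigma$, applying $E$ and using \eqref{key} removes $\sigma$:
\[
EHM=\big[EJ(\pa-1)-(\pa+2\tau)(\pa-1)K\big]u.
\]
Moving $y$ to the left, we have
\begin{align*}
EJ(\pa-1)&=\big(yE(\pa+2\tau)+\ve(\pa+2\tau)+\tfrac12E\big)(\pa-1),\\
(\pa+2\tau)(\pa-1)K&=\big(yE(\pa+2\tau)+\tfrac{\ve}{2}(\pa+2\tau)+E\big)(\pa-1)+(\pa+2\tau)E.
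\end{align*}
The terms containing $y$ cancel. As $\ve(\pa+2\tau)-E=-2\tau^2$, the difference is $-\tau^2(\pa-1)-(\pa+2\tau)E$, which equals $-(\pa+\tau)F$ by \eqref{quadratic}.

\smallskip
\emph{Proof of \eqref{elim 2}.}
Put $Y:=(\pa+\tau)u$ and $U:=2N\tau s^2u$. Then
\[
W=FY,\qquad Eu=\ve Y+\tau su,\qquad Fu=\ve Y+\tau(2+\tau)u.
\]
Apply $\pa+\tau$ to \eqref{key}. The right-hand side becomes $snEu$. On the left, the polynomial $(\pa+\tau)(\pa-1)$ has derivative $2(\pa+\tau)-s$. Hence
\[
\big(y(\pa-1)E+\tfrac{\ve}{2}(\pa-1)+2E\big)Y=sN\,Eu=\tfrac12(\nu Y+U).
\]
Since $\ve(\pa-1)+4E-\nu=5F-\gamma$, this says
\begin{equation}\label{U}
U=2y(\pa-1)EY+5W-\gamma Y.
\end{equation}
Division by $F$ gives $\ve(\pa-1)E=(\ve\pa-1)F+\tau\mu$, so that
\begin{equation}\label{division}
\ve(\pa-1)EY=(\ve\pa-1)W+\tau\mu Y.
\end{equation}
Multiplying \eqref{U} by $\ve$ and using \eqref{division}, we obtain
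\begin{equation}\label{first}
\ve U=\Lambda_1W+rY.
\end{equation}
Applying $F$ to \eqref{U} instead, we obtain
\[
\tau s\nu Y+\tau(2+\tau)U=\big(2y(\pa-1)E+5F-\gamma\big)W+2\ve(\pa-1)EY,
\]
which by \eqref{division} is
\begin{equation}\label{second}
\tau(2+\tau)U=\Lambda_2W-\tau hY.
\end{equation}
Adding $\tau h$ times \eqref{first} to $r$ times \eqref{second} cancels $Y$ and gives \eqref{elim 2}. \qed

\appendix

\section{A seven-term recursion}\label{App}

If one does not ask for the coefficients of \cite{By24}, the same system gives a shorter recurrence. In the variable $y$, we have $M=\sum_pm_p\,y^p/p!$ and $HM=\sum_pz_p\,y^p/p!$, where
\[
m_p:=\frac{2^pM_{2p}}{s^p\,(2p-1)!!},\qquad z_p:=(p+\tfrac12)m_{p+1}-(2\ve p+sn+1)m_p-4\tau p\,m_{p-1}.
\]
Define two operators with constant coefficients by
\begin{align*}
P=\sum_{i=0}^4P_i\pa^i&:=2(\pa-1)(\pa+\tau)EF,\\
Q=\sum_{i=0}^3Q_i\pa^i&:=4\ve(\pa-1)(\pa+\tau)E+\big(5\pa-5-2s(N-2)\big)EF+\tau s(\pa-1)F.
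\end{align*}

\begin{prop}[\textbf{The $7$-term recursion}]\label{Prop_seven}
We have $(yP+Q)HM=0$. In particular, for every $p\ge2$,
\[
p\sum_{i=0}^4P_i\,z_{p+i-1}+\sum_{i=0}^3Q_i\,z_{p+i}=0.
\]
This is a linear relation among $m_{p-2},\dots,m_{p+4}$ whose coefficients have degree at most two in $p$. The coefficient of $m_{p+4}$ is $\frac12\ve^2(2p+7)(2p+9)$.
\end{prop}

\begin{proof}
Let $Z:=HM$. Equation \eqref{key} can be written as $K(\pa-1)u+Eu=sn(\ve u+\tau s\sigma)$. We use it to remove $\sigma$ from \eqref{HM}. Since $sJ-K=2\tau y(\pa+\tau)+\tau$, the result is
\[
sZ=\big[2\tau y(\pa+\tau)(\pa-1)+\tau(\pa-1)-E-2\tau sn\big]u.
\]
After applying $(\pa+\tau)F^2$, the right-hand side involves $u$ only through $W$:
\[
s(\pa+\tau)F^2Z=\big[2\tau(yF+2\ve)(\pa+\tau)(\pa-1)+\big(3\tau(\pa-1)-E-2\tau sn\big)F\big]W.
\]
Now substitute $W=-EZ$ from \eqref{elim 1}, and use
\[
s(\pa+\tau)F-E^2=\tau\big(2(\pa+\tau)E+\tau s(\pa-1)\big).
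\]
This gives $\tau(yP+Q)Z=0$, which proves the claim for $\tau>0$. The moments are continuous in $\tau$ by \eqref{density}, so the case $\tau=0$ follows coefficient by coefficient.
\end{proof}

\begin{rem}[\textbf{The GOE}]
At $\tau=1$, the proposition reads
\[
\big(y(\pa^2-1)+3\pa-2N+1\big)\big(y(\pa^2-4)+\tfrac12\pa-2N+1\big)M=0.
\]
Its Taylor coefficients give the $5$-term recurrence of \cite[Theorem 2]{Le09}, written as a composition of two $3$-term recurrences.
\end{rem}

\end{document}
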